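\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\BC{{\mathbb{C}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\Fix{\operatorname{Fix}\nolimits}
\def\reg{\operatorname{reg}\nolimits}
\def\triv{\operatorname{triv}\nolimits}
\def\bs{{\boldsymbol{\sigma}}}
\def\wG{{\widehat{G}}}
\def\wB{{\widehat{B}}}

\title{A short proof of the dual Garside structure of type $(e,e,r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessis and Corran showed that the non-crossing partitions of type $(e,e,r)$
are the simple elements of a Garside structure on the braid group $B(e,e,r)$.
We give a short proof. In a reduced factorisation of the Coxeter element, some
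factor moves a distinguished coordinate, and this forces the other factors
into a symmetric group. The divisors of the Coxeter element are then found
without induction, and all relations between simple braids follow from one
statement about triangles in a convex polygon.
\end{abstract}

\maketitle

\section*{Introduction}

This article gives a new proof of the main theorem of Bessis and Corran in
\cite{bc}. They attach a braid $b_u\in B(e,e,r)$ to each element $u$ of a
lattice of non-crossing partitions. Their theorem says that these braids are
the simple elements of a Garside monoid, and that $B(e,e,r)$ is its group of
fractions (Theorem \ref{main} below).

\smallskip

The group $B(e,e,r)$ is the fundamental group of the regular orbit space of the
complex reflection group $G(e,e,r)$, as in Brou\'e-Malle-Rouquier, \cite{bmr}.
The monoid belongs to the family of dual braid monoids, which starts with the
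work of Birman-Ko-Lee, \cite{bkl}, and was extended to real reflection groups
in \cite{dual}. Other Garside structures on the same group were found by
Corran-Picantin, \cite{cp}, and Neaime, \cite{neaime}.

Three earlier proofs are known to us. The first, \cite{bc0}, is
word-theoretical and computer assisted. The second, \cite{bc}, defines a
complement operation on partitions in three cases and constructs homotopies for
each case. It then finds the divisors of the Coxeter element $c$ by testing
reflections and by an induction on parabolic subgroups, and it concludes with a
sharpened form of the presentation theorem of \cite{bmr}. The third,
\cite{kpi1}, covers all well-generated groups by means of the
Lyashko-Looijenga covering; its combinatorial input is checked type by type.

Our proof starts from the remark that $c$ multiplies one coordinate $X_0$ by a
non-trivial scalar. In a reduced factorisation of $c$, some factor must
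therefore move $X_0$. We show that the product of the other factors is then a
permutation of suitable coordinates (Lemma \ref{key}). This is used twice.
With two factors, it determines the divisors of $c$. With three factors, it
shows that an explicit convex family of linear combinations of three vectors
avoids the reflecting hyperplanes (Lemma \ref{convex}). Every relation between
simple braids is the image of a loop in this convex set. We need no
case-by-case complement, no induction on the rank and no result from \cite{bc}.

Apart from standard facts on fundamental groups, three published results are
quoted: Biane's description of the classical non-crossing partitions (Theorem
\ref{biane}), the general construction of Garside monoids from lattices
(Theorem \ref{interval}), and Brieskorn's presentation in type $B$ (in Lemma
\ref{presentation}).

Several ideas are borrowed. The subsets which we call fans, the factorisation
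\eqref{fanid} and the comparison of partitions through fixed spaces all appear
in \cite{bc}. Lemma \ref{bw} is due to Brady-Watt, \cite{bw}. Straight paths
issuing from an eigenvector of $c$ are used in \cite{dual}. Interleaving
several copies of the vertices of a polygon is a device of Kreweras,
\cite{kreweras}; see also \cite{armstrong}. The extension of $B(e,e,r)$ by a
cyclic group of order $e$ comes from Allcock, \cite{allcock}, for $e=2$, and is
studied for all $e$ by Flechsig, \cite{flechsig}. Baumeister-Gobet, \cite{bg},
applied it to dual simple braids of type $D$.

\smallskip

Sections \ref{s1} and \ref{s2} introduce the partitions and the braids. In
section \ref{s3} we find the divisors of $c$, and in section \ref{s4} we lift
their products to the braid group. The theorem is stated and proved in section
\ref{s5}.

\section*{Notations and terminology}

We fix integers $e\geq 2$ and $n\geq 1$, and work in rank $n+1$. (For $e=1$
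one uses a polygon without its centre, and the statement is that of
\cite{bkl}.) The group of $d$-th roots of unity is $\mu_d$. We set
$$h:=en,\qquad \omega^s:=\exp(2i\pi s/h)\quad (s\in\BR),\qquad
\zeta:=\omega^n,\qquad D:=\mu_h\cup\{0\}.$$
The letter $z$ always denotes an element of $\mu_h$.

A partition of a finite subset of $\BC$ is \emph{non-crossing} if distinct
parts have disjoint convex hulls. We write $u\preccurlyeq v$ when $u$ refines
$v$, and $\triv$ for the partition with one part. A segment counts as a convex
polygon. For the vocabulary of Garside monoids, see \cite{foundations}.

\section{Non-crossing partitions and fans}
\label{s1}

\subsection{The classical case}
Let $Q$ be the vertex set of a convex polygon. A non-crossing partition $u$ of
$Q$ defines a permutation: $u(p)$ is the element following $p$ in its part, for
the counterclockwise order. Let $\rho$ be the permutation defined by $\triv$.

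\begin{theorem}[Biane, \cite{biane}]
\label{biane}
A permutation $\phi$ of $Q$ comes from a non-crossing partition if and only if
the numbers of cycles of $\phi$ and of $\phi^{-1}\rho$ add up to $|Q|+1$.
\end{theorem}

\subsection{Type $(e,e,n+1)$}
The \emph{trace} of a partition of $D$ is the partition it induces on $\mu_h$.

\begin{definition}
We denote by $L=NCP(e,e,n+1)$ the poset of non-crossing partitions of $D$ whose
trace is invariant under $\mu_e$.
\end{definition}

The finite poset $L$ contains $\triv$ and is closed under common refinement, so
it is a lattice.

We call $u\in L$ \emph{long} if some part of its trace has $0$ in its convex
hull. That part is unique, hence stable under $\mu_e$, and together with $0$ it
forms the \emph{long part} of $u$. The other parts of the trace are permuted
freely by $\mu_e$, since a set preserved by a non-trivial rotation has
barycentre $0$. If $u$ is not long, it is \emph{short} when $\{0\}$ is a part,
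and \emph{asymmetric} otherwise. If $u$ has $m$ parts, its \emph{height} is
$$n-\frac{m-1}{e},\qquad n+1-\frac{m}{e}\qquad\text{or}\qquad
n+1-\frac{m-1}{e},$$
according as it is short, asymmetric or long.

\subsection{Fans}
A \emph{fan} is a set
$$F_z:=\{0,z\omega,z\omega^2,\dots,z\omega^n\}.$$
These points are the vertices of a convex polygon, in counterclockwise order.
They lie in the sector
$$\Sigma_z:=\{\kappa z\omega^s \mid \kappa\geq 0,\ 0<s\leq n\},$$
which is convex and meets each $\mu_e$-orbit of $\BC$ exactly once. We say that
$u\in L$ is \emph{adapted} to a fan if the fan is a union of parts of $u$.

\begin{lemma}
\label{fans}
An element of $L$ is adapted to some fan if and only if it is not long.
Restriction is a bijection from the elements adapted to $F_z$ to the
non-crossing partitions of $F_z$.
\end{lemma}

\begin{proof}
A long part fits in no fan. If $u$ is not long, each part of its trace spans an
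arc of the unit circle of length $<\pi$, and two such arcs are nested or
disjoint. Choose a maximal arc. If $u$ is asymmetric, choose the arc of the
part attached to $0$; it is maximal, because a radius ending in that part
cannot cross the chord of a larger arc. Let $z\omega$ be the first point of the
chosen arc. No arc passes from $z$ to $z\omega$, nor, by symmetry, from
$z\omega^n$ to $z\omega^{n+1}$. So $u$ is adapted to $F_z$.

A non-crossing partition of $F_z$ extends in exactly one way: for each of its
parts $a\neq\{0\}$ and each $\xi\neq 1$ in $\mu_e$, add the part
$\xi a-\{0\}$. No crossing is created, as the sectors $\xi\Sigma_z$ meet only
at $0$.
\end{proof}

\section{Simple elements}
\label{s2}

\subsection{The groups}
We name the coordinates of $V:=\BC^{n+1}$ as
$X_0,X_\omega,\dots,X_{\omega^n}$, and define linear forms $X_p$ for all
$p\in D$ by the rule $X_{\zeta z}=\zeta X_z$. Let $\wG=G(e,1,n+1)$ be the group
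of monomial matrices with non-zero entries in $\mu_e$. Those whose non-zero
entries have product $1$ form the normal subgroup $G=G(e,e,n+1)$. We write
$X_pg$ for $X_p\circ g$, and say that $g$ \emph{moves} $X_0$ if $X_0g\neq X_0$.

The complement $V^{\reg}$ of the reflecting hyperplanes of $G$ consists of the
vectors whose coordinates have distinct $e$-th powers. Define
$x_0\in V^{\reg}$ and $c\in G$ by
$$X_p(x_0)=p,\qquad X_zc=X_{\omega z},\qquad X_0c=\zeta^{-1}X_0.$$
Then $cx_0=\omega x_0$, and $c-1$ is invertible.

We view $B=B(e,e,n+1)=\pi_1(V^{\reg}/G,Gx_0)$ as the group of pairs
$(g,\gamma)$, where $g\in G$ and $\gamma$ is a homotopy class of paths from
$x_0$ to $gx_0$ in $V^{\reg}$. The product is
$(g,\gamma)(g',\gamma')=(gg',\gamma\cdot g\gamma')$.

\subsection{From partitions to elements of $G$}
For any fan $F$, the forms $(X_p)_{p\in F}$ are the images of the standard
coordinates under an element of $\wG$. So they are a system of coordinates, and
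all their permutations belong to $G$. We denote by $\sigma_{p,q}$ the
reflection which exchanges two of them, $X_p$ and $X_q$; it does not depend on
the fan containing $p$ and $q$.

If $u\in L$ is adapted to $F$, define $g_u\in G$ by
$$X_pg_u=X_{u(p)}\qquad (p\in F).$$
By symmetry, this formula holds on the part containing $0$ and on every part
which meets no translate of it. Hence $g_u$ does not depend on $F$. If $u$ is
long, set
$$X_zg_u=X_{u(z)},\qquad X_0g_u=\zeta^{-1}X_0,$$
where $u(z)$ is computed in the trace. The cycle coming from the long part has
entries of product $\zeta$, so $g_u\in G$ again. Note that $g_{\triv}=c$.

For $g\in G$, set $\Fix(g):=\ker(g-1)$ and $|g|:=\operatorname{rank}(g-1)$.

\begin{lemma}
\label{fix}
For $u,v\in L$, we have $u\preccurlyeq v$ if and only if
$\Fix(g_v)\subseteq\Fix(g_u)$. The height of $u$ is $|g_u|$.
\end{lemma}

\begin{proof}
View $x\in V$ as the function $p\mapsto X_p(x)$ on $D$. If $u$ is adapted to
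$F$, a vector fixed by $g_u$ is given by one free value for each part contained
in $F$. If $u$ is long, a fixed vector vanishes on the long part, and is given
by one free value for each orbit of other parts. Counting the free values
gives the height. In both cases $\Fix(g_u)$ consists of the vectors which are
constant on the parts of $u$, and the level sets of a generic one are exactly
these parts. The first statement follows.
\end{proof}

\subsection{From partitions to braids}
Fix $0<\varepsilon<2\pi/h$. For $g\in G$ and $t\in[0,1]$, set
$$\lambda(t):=t-i\varepsilon t(1-t),\qquad
\gamma_g(t):=(1-\lambda(t))\,x_0+\lambda(t)\,gx_0.$$
We will see in Proposition \ref{lift} that $\gamma_g$ lies in $V^{\reg}$
whenever $g=g_u$ for some $u\in L$. Its class is then independent of
$\varepsilon$, by continuity.

\begin{definition}
For $u\in L$ and $g=g_u$, we set $b_u=b(g):=(g,\gamma_g)\in B$.
\end{definition}

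{\bf\flushleft Remark.}
These are the braids of \cite{bc}. The paths used there differ from ours only
in that the term in $\varepsilon$ is dropped from the coordinates travelling
along a part with three or more elements. Now, on the segment $[x_0,g_ux_0]$,
the coordinates travel along the sides of the parts (use those of an adapted
fan if $u$ is not long). So the segment meets a reflecting hyperplane only
where two coordinates are exchanged along a part with two elements. These
coordinates keep their term in $\varepsilon$. For small $\varepsilon$, the term
can therefore be shrunk to zero in the other coordinates without leaving
$V^{\reg}$. When $e=2$, a long part $\{0,z,-z\}$ has to be counted here among
the parts with two elements, since the unperturbed path is not regular.

\section{The divisors of $c$}
\label{s3}

The function $|\cdot|$ is subadditive and invariant under conjugation. Call a
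product $g=f_1\cdots f_k$ in $G$ \emph{reduced} if $|g|=|f_1|+\dots+|f_k|$. In
that case $\Fix(g)=\bigcap_j\Fix(f_j)$, by comparing dimensions. Write
$f\preccurlyeq g$ if $g=f\cdot f^{-1}g$ is reduced. This is a partial order. By
conjugation invariance, every factor of a reduced product is below the product.
We set
$$P:=\{g\in G\mid g\preccurlyeq c\}.$$

\begin{lemma}[Brady-Watt]
\label{bw}
For $f,g\in P$, we have $f\preccurlyeq g$ if and only if
$\Fix(g)\subseteq\Fix(f)$.
\end{lemma}

\begin{proof}
The direct implication has just been noted. For $g\in P$, set
$E_g:=(g-1)(c-1)^{-1}$. The ranks of $E_g$ and of $1-E_g=(c-g)(c-1)^{-1}$ add
up to $\dim V$, so $E_g$ is a projector. Its kernel is $(c-1)\Fix(g)$, and its
image is $\Fix(g)^\perp$ since $g$ is unitary. If $\Fix(g)\subseteq\Fix(f)$,
it follows that $E_fE_g=E_gE_f=E_f$. Then $E_g-E_f=(g-f)(c-1)^{-1}$ is a
projector of rank $|g|-|f|$, which means that $|f^{-1}g|=|g|-|f|$.
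\end{proof}

Let $c_z\in G$ be the cyclic permutation
$X_0\mapsto X_{z\omega}\mapsto\dots\mapsto X_{z\omega^n}\mapsto X_0$. We have
\begin{equation}
\label{fanid}
c=\sigma_{0,z}\,c_z.
\end{equation}
Indeed, $X_0\sigma_{0,z}=X_z=\zeta^{-1}X_{z\omega^n}$ and
$X_{z\omega^n}\sigma_{0,z}=\zeta X_0$, while $\sigma_{0,z}$ fixes the other
coordinates of $F_z$; now apply $c_z$. Since $|c_z|=n$, the product
\eqref{fanid} is reduced, and both its factors are in $P$.

\begin{lemma}
\label{typeA}
The elements $g\preccurlyeq c_z$ of $G$ are the $g_u$ with $u$ adapted to
$F_z$.
\end{lemma}

\begin{proof}
If $g\preccurlyeq c_z$, then $g$ fixes the vector whose coordinates
$(X_p)_{p\in F_z}$ all equal $1$. Being monomial, it permutes these
coordinates. For a permutation with $k$ cycles we have $|g|=n+1-k$. The result
is thus Theorem \ref{biane} combined with Lemma \ref{fans}.
\end{proof}

\begin{lemma}
\label{key}
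\begin{itemize}
\item[(i)] If $g\in P$ moves $X_0$, then $\sigma_{0,z}\preccurlyeq g$ for some
$z$.
\item[(ii)] In a reduced product $c=gg'$, at least one factor moves $X_0$.
Whenever one factor does, the other is below some $c_z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{bw}, it is enough to find $z$ such that $X_0=X_z$ on
$\Fix(g)$. This is clear if $X_0g=X_z$. Otherwise $X_0g=\xi X_0$ with
$\xi\neq1$. Since $g\in G$, some other cycle of $g$ has entries of product
$\neq 1$. If $X_z$ is a coordinate in that cycle, both $X_0$ and $X_z$ vanish
on $\Fix(g)$.

(ii) The first statement holds because $c$ moves $X_0$. If $g$ moves $X_0$,
take $z$ as in (i). By \eqref{fanid}, $c_z=(\sigma_{0,z}g)\,g'$, and this
product is reduced, so $g'\preccurlyeq c_z$. If $g'$ moves $X_0$, so does
$cg'c^{-1}$, because $c$ preserves the line $\BC X_0$. We then apply the
previous case to the reduced product $c=(cg'c^{-1})\,g$.
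\end{proof}

\begin{proposition}
\label{iso}
The map $u\mapsto g_u$ is a poset isomorphism from $L$ to $P$.
\end{proposition}

\begin{proof}
By Lemmas \ref{fix} and \ref{bw}, we only have to show that the image is $P$.

Apply Theorem \ref{biane} to $Q=\mu_h$. It shows that
$\phi\mapsto\rho\circ\phi^{-1}$ permutes the non-crossing partitions of
$\mu_h$, and that the numbers of parts of a partition and of its image add up
to $h+1$. This map commutes with rotations, so it preserves
$\mu_e$-invariance. An invariant partition is the trace of a unique short or
long element of $L$, and its number of parts is congruent modulo $e$ to $0$ or
$1$ respectively. We obtain a bijection $v\mapsto w$ from long elements to
short elements, such that
\begin{equation}
\label{krew}
g_vg_w=c.
\end{equation}

If $u$ is not long, then $g_u\preccurlyeq c_z\preccurlyeq c$ for some $z$, by
Lemmas \ref{fans} and \ref{typeA}. In particular $g_w\in P$ in \eqref{krew},
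whence $g_v\in P$ for every long $v$.

Conversely, let $c=gg'$ be reduced. If $g'$ moves $X_0$, then $g$ is some $g_u$
by Lemmas \ref{key} and \ref{typeA}. If not, $g$ moves $X_0$, and the same
lemmas give $g'=g_w$ with $w$ not long. As $g'$ fixes $X_0$, the partition $w$
is short, and $g=g_v$ by \eqref{krew}.
\end{proof}

Let $T$ be the set of reflections of $G$, and $l_T$ the corresponding word
length.

\begin{corollary}
\label{length}
Every element of $P$ is a reduced product of reflections $\sigma_{p,q}$. We
have $l_T=|\cdot|$ on $P$, and
$P=\{g\in G\mid l_T(g)+l_T(g^{-1}c)=l_T(c)\}$.
\end{corollary}

\begin{proof}
An element $g\preccurlyeq c_z$ is a permutation of the coordinates of $F_z$,
hence a product of $|g|$ transpositions. Any other $g\in P$ moves $X_0$, by
Lemma \ref{key} (ii). It is then a reduced product $\sigma_{0,z}f$, and
$f\preccurlyeq c_z$ by \eqref{fanid}. This proves the first statement. The
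others follow, because $l_T\geq|\cdot|$ on $G$ and because $g\in P$ implies
$g^{-1}c\in P$.
\end{proof}

\section{A convexity lemma}
\label{s4}

Consider the convex set
$$C:=\{(\kappa,s)\in\BR_{\geq0}^3\times\BR^3\mid \kappa\neq0,\
s_0<s_1<s_2<s_0+1\}.$$

\begin{lemma}
\label{convex}
Let $c=f_1f_2f_3$ be a reduced product. For all $(\kappa,s)\in C$, the vector
$$y:=\kappa_0\,\omega^{-s_0}x_0+\kappa_1\,\omega^{-s_1}f_1x_0
+\kappa_2\,\omega^{-s_2}f_1f_2x_0$$
belongs to $V^{\reg}$.
\end{lemma}

\begin{proof}
\emph{Reduction to a fan.} Since $x_0=\omega^{-1}cx_0$, we have
$$f_1^{-1}y=\kappa_1\,\omega^{-s_1}x_0+\kappa_2\,\omega^{-s_2}f_2x_0
+\kappa_0\,\omega^{-(s_0+1)}f_2f_3x_0.$$
This is a vector of the same form for the reduced product
$c=f_2f_3(c^{-1}f_1c)$. Some $f_j$ moves $X_0$, and conjugation by $c$
preserves this property. After at most two such steps, we may therefore assume
that $f_3$ moves $X_0$. By Lemma \ref{key}, we then have
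$f_1\preccurlyeq f_1f_2\preccurlyeq c_z$ for some $z$. So $f_1=g_u$ and
$f_1f_2=g_v$, where $u\preccurlyeq v$ are adapted to $F:=F_z$.

Multiplying $y$ by a scalar, we may assume that $s_0=0$ and $\sum\kappa_j=1$.
For $p\in F$, the coordinate $X_p(y)$ is the barycentre, with weights
$\kappa_j$, of the possibly degenerate triangle $\Delta_p$ with vertices
$$p,\qquad \omega^{-s_1}u(p),\qquad \omega^{-s_2}v(p).$$
All these triangles lie in $\Sigma_z$, where the $e$-th power map is injective.
So it suffices to prove that $X_p(y)\neq X_q(y)$ for $p\neq q$ in $F$.

\emph{The triangles do not cross.} Set $m:=n+1$. From now on we designate the
points of $F$ by their numbers $1,\dots,m$ in a counterclockwise numbering,
taken modulo $m$, in which $p$ has number $m\equiv 0$. Rotating the points of
$F$ by $1$, $\omega^{-s_1}$ and $\omega^{-s_2}$ gives the $3n+1$ vertices of a
convex polygon. Label the three copies of the point number $k$ by $k$, $k-s_1$
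and $k-s_2$ in $\BR/m\BZ$. The labels follow the cyclic order of this polygon.
The origin carries three consecutive labels, and every other vertex carries
one.

Write $\alpha:=v(p)$ and $\beta:=u(p)$. Since $u\preccurlyeq v$, we have
$1\leq\alpha\leq\beta\leq m$. The labels of $\Delta_p$ cut $\BR/m\BZ$ into
three open arcs
$$(0,\alpha-s_2),\qquad(\alpha-s_2,\beta-s_1),\qquad(\beta-s_1,m).$$
If $a<b$ are in the same part of a non-crossing partition, the associated
permutation maps $[a,b)$ onto $(a,b]$. Here $0,\alpha,\beta,m$ are in one part
of $v$, and $0,\beta,m$ are in one part of $u$. Moreover $(0,\alpha)$ is a
union of parts of $v$, hence of $u$, and $(0,\beta)$ is a union of parts of
$u$. This gives the following table.
$$\begin{array}{c|c|c}
q & u(q) & v(q)\\ \hline
(0,\alpha) & (0,\alpha) & (0,\alpha)\\
{[\alpha,\beta)} & [\alpha,\beta) & (\alpha,\beta]\\
{[\beta,m)} & (\beta,m] & (\beta,m]
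\end{array}$$
As $0<s_1<s_2<1$, the three labels $q$, $u(q)-s_1$, $v(q)-s_2$ of $\Delta_q$
lie together in the first, second or third arc, according to the row.

Thus no side of $\Delta_q$ crosses a side of $\Delta_p$, and the origin is the
only vertex they can share. Hence they meet at most at the origin. Suppose that
both barycentres are at the origin, and choose $j$ with $\kappa_j>0$. The
origin is an extreme point of the polygon, so the vertex of weight $\kappa_j$
is the origin in both triangles. This is impossible, because $p\neq q$,
$u(p)\neq u(q)$ and $v(p)\neq v(q)$.
\end{proof}

\begin{proposition}
\label{lift}
For all $g\in P$, the path $\gamma_g$ lies in $V^{\reg}$. If $g=f_1f_2$ is
reduced, then $b(g)=b(f_1)\,b(f_2)$.
\end{proposition}

\begin{proof}
Let $g=f_1f_2$ be reduced, trivial factors being allowed. Set $y_0:=x_0$,
$y_1:=f_1x_0$ and $y_2:=gx_0$. By Lemma \ref{convex}, with $f_3=g^{-1}c$, we
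have a map
$$\Phi:C\longrightarrow V^{\reg},\qquad
(\kappa,s)\longmapsto\textstyle\sum_j\kappa_j\,\omega^{-s_j}y_j.$$
It is constant, equal to $y_j$, on the convex subset $C_j$ where $s_j=0$ and
$\kappa$ is the $j$-th basis vector.

For $j<k$, the path $(1-\lambda)y_j+\lambda y_k$ is the image under $\Phi$ of a
path from $C_j$ to $C_k$. Indeed, $1-\lambda(t)=(1-t)(1+i\varepsilon t)$ and
$\lambda(t)=t\,(1-i\varepsilon(1-t))$, so we may take
$$\kappa_j=|1-\lambda|,\quad \kappa_k=|\lambda|,\quad
s_j=-\frac{h}{2\pi}\arctan(\varepsilon t),\quad
s_k=\frac{h}{2\pi}\arctan(\varepsilon(1-t)).$$
Then $0<s_k-s_j\leq h\varepsilon/2\pi<1$. We take the remaining weight to be
$0$, and the remaining $s$ to be the midpoint of the interval allowed for it.

The three paths in question are $\gamma_{f_1}$, $f_1\gamma_{f_2}$ and
$\gamma_g$. Joining their lifts inside $C_0$, $C_1$ and $C_2$, we get a loop in
the convex set $C$. Hence $\gamma_{f_1}\cdot f_1\gamma_{f_2}$ is homotopic to
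$\gamma_g$.
\end{proof}

\section{The Garside structure}
\label{s5}

We use the following general result, \cite[Theorem 0.5.2]{dual}; see also
\cite[Chapter VI]{foundations}.

\begin{theorem}
\label{interval}
Let $G$ be a finite group, $T$ a generating set closed under conjugation, and
$c\in G$. Write $f\preccurlyeq_T g$ if $l_T(f)+l_T(f^{-1}g)=l_T(g)$, and assume
that $P=\{g\mid g\preccurlyeq_T c\}$ is a lattice. Let $\mathbf{M}$ be the
monoid with generators $\mathbf{g}$, for $g\in P$, and relations
$\mathbf{1}=1$ and $\mathbf{f}\,\mathbf{f}'=\mathbf{g}$ whenever $ff'=g$ and
$f\preccurlyeq_T g$. Then $\mathbf{M}$ is a Garside monoid with Garside element
$\mathbf{c}$. The map $g\mapsto\mathbf{g}$ is an isomorphism from $P$ to its
lattice of simple elements, and the atoms correspond to $P\cap T$. The group
$\mathbf{G}$ with the same presentation contains $\mathbf{M}$ and is its group
of fractions.
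\end{theorem}

By Corollary \ref{length}, the poset $(P,\preccurlyeq)$ of section \ref{s3} is
of this form, and by Proposition \ref{iso} it is a lattice. By Proposition
\ref{lift}, there is a morphism
$$\psi:\mathbf{G}\longrightarrow B,\qquad \mathbf{g}\longmapsto b(g).$$
To see that it is bijective, we enlarge both groups.

Let $\tau\in\wG$ multiply $X_0$ by $\zeta$ and fix every $X_z$. Then
$\wG=G\rtimes\langle\tau\rangle$. Let $\wB$ be the group of pairs $(g,\gamma)$
defined like $B$, but with $g\in\wG$. Since $\tau x_0=x_0$, we may identify
$\tau$ with the pair formed by $\tau$ and the constant path, and
$\wB=B\rtimes\langle\tau\rangle$. Since $\tau$ commutes with $c$, it acts by
conjugation on $P$, hence on $\mathbf{G}$. We have
$\tau\gamma_g=\gamma_{\tau g\tau^{-1}}$, so $\psi$ extends to
$$\widehat{\psi}:\mathbf{G}\rtimes\langle\tau\rangle\longrightarrow\wB,
\qquad \tau\longmapsto\tau.$$

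Set $\sigma_1:=\sigma_{0,\omega}$ and
$\sigma_j:=\sigma_{\omega^{j-1},\omega^j}$ for $2\leq j\leq n$. The next lemma
is well known in various forms (compare \cite{allcock}, \cite{flechsig}). We
prove it in order to identify the generators.

\begin{lemma}
\label{presentation}
The group $\wB$ is generated by $\tau$ and the elements
$\beta_j:=b(\sigma_j)$, with defining relations $\tau^e=1$ and
\begin{equation}
\label{typeB}
\begin{gathered}
\tau\beta_1\tau\beta_1=\beta_1\tau\beta_1\tau,\qquad
\tau\beta_j=\beta_j\tau\quad(j\geq2),\\
\beta_j\beta_{j+1}\beta_j=\beta_{j+1}\beta_j\beta_{j+1},\qquad
\beta_j\beta_k=\beta_k\beta_j\quad(|j-k|\geq2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the subset of $V^{\reg}$ where no coordinate vanishes. The group
$\wG$ acts freely on $U$. Taking $e$-th powers of the coordinates identifies
$U/\wG$ with the space of subsets of $\BC^\times$ with $n+1$ elements, which is
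the regular orbit space of type $B_{n+1}$. Brieskorn's theorem,
\cite{brieskorn}, describes its fundamental group $A$ as follows. Choose a base
configuration on an embedded arc issuing from $0$. Then $A$ is generated by the
positive loop $\tilde\tau$ of the first point around $0$ and by the positive
half-twists $\tilde\beta_1,\dots,\tilde\beta_n$ of consecutive points along the
arc, with defining relations \eqref{typeB}.

Our basepoint $x_1\in U$ is obtained from $x_0$ by changing the coordinate
$X_0$ to $\eta\omega$, with $\eta>0$ small. Our arc is the $e$-th power of the
broken line $0,\omega,\dots,\omega^n$; it is embedded because this line lies in
$\Sigma_1$. The inclusion $U\subseteq V^{\reg}$ and the segment $[x_0,x_1]$
define a morphism $A\to\wB$. The loop $\tilde\tau$ lifts to the path in which
$X_0$ turns through the angle $2\pi/e$. For small $\varepsilon$, the half-twist
$\tilde\beta_j$ lifts to $(1-\lambda)x_1+\lambda\sigma_jx_1$. Letting $\eta$
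tend to $0$, we see that their images are $\tau$ and $\beta_j$.

Both $A$ and $\wB$ are extensions of $\wG$, by $\pi_1(U)$ and
$\pi_1(V^{\reg})$ respectively. As $U$ is the complement of a hypersurface, the
map $\pi_1(U)\to\pi_1(V^{\reg})$ is onto, and its kernel is normally generated
by one meridian for each component, that is, for each coordinate hyperplane.
The element $\tilde\tau^e$ is a meridian of $X_0=0$, and $\wG$ permutes these
hyperplanes transitively. So $A\to\wB$ is onto, and its kernel is the normal
closure of $\tilde\tau^e$.
\end{proof}

\begin{theorem}[Bessis-Corran]
\label{main}
Let $M$ be the submonoid of $B(e,e,n+1)$ generated by the braids $b_u$, for
$u\in NCP(e,e,n+1)$. Then $M$ is a Garside monoid with Garside element
$b_{\triv}$. The map $u\mapsto b_u$ is an isomorphism from $NCP(e,e,n+1)$ to
the lattice of simple elements of $M$, and the atoms are the $b_u$ with $u$ of
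height $1$. The group of fractions of $M$ is $B(e,e,n+1)$, which is therefore a
Garside group.
\end{theorem}

\begin{proof}
By Theorem \ref{interval}, Proposition \ref{iso} and Lemma \ref{fix}, it
suffices to prove that $\psi$ is an isomorphism. Write $\bs_{p,q}$ and $\bs_j$
for the generators of $\mathbf{G}$ attached to $\sigma_{p,q}$ and $\sigma_j$.

Let $p,q,r$ be points of a fan, in counterclockwise order. The $3$-cycle
$X_p\mapsto X_q\mapsto X_r\mapsto X_p$ is in $P$ by Lemma \ref{typeA}. Its
three factorisations into two transpositions give
\begin{equation}
\label{triangle}
\bs_{p,q}\,\bs_{p,r}=\bs_{q,r}\,\bs_{p,q}=\bs_{p,r}\,\bs_{q,r}.
\end{equation}

\emph{The elements $\tau,\bs_1,\dots,\bs_n$ satisfy \eqref{typeB}.} By
\eqref{triangle},
$$\bs_{p,q}\,\bs_{q,r}\,\bs_{p,q}=\bs_{p,q}\,\bs_{p,r}\,\bs_{q,r}
=\bs_{q,r}\,\bs_{p,q}\,\bs_{q,r},$$
which gives the relations of length $3$. If $|j-k|\geq2$, then
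$\sigma_j\sigma_k=\sigma_k\sigma_j$ is in $P$ by Lemma \ref{typeA}, so $\bs_j$
and $\bs_k$ commute. If $j\geq2$, then $\tau$ commutes with $\sigma_j$, hence
with $\bs_j$. Finally, $\sigma_1\cdot\tau\sigma_1\tau^{-1}$ multiplies $X_0$ by
$\zeta^{-1}$ and $X_\omega$ by $\zeta$, and fixes the other coordinates. It is
thus a reduced product equal to $g_v$, where the only non-singleton part of $v$
is $\{0\}\cup\mu_e\omega$. Being diagonal, $g_v$ commutes with $\tau$. So
$\tau$ commutes with $\bs_1\tau\bs_1\tau^{-1}$, which is the first relation.

\emph{These elements generate $\mathbf{G}\rtimes\langle\tau\rangle$.} In
\eqref{triangle}, any two of the three generators determine the third. Starting
from $\bs_1=\bs_{0,\omega}$ and using the triples $(0,\omega^{j-1},\omega^j)$,
we obtain $\bs_{0,\omega^j}$ for $1\leq j\leq n$. Since
$\tau\sigma_{0,z}\tau^{-1}=\sigma_{0,\zeta z}$, we obtain every $\bs_{0,z}$.
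The triples containing $0$ then give every $\bs_{p,q}$, and these generate
$\mathbf{G}$ by Corollary \ref{length}.

By Lemma \ref{presentation}, there is thus a surjective morphism
$\theta:\wB\to\mathbf{G}\rtimes\langle\tau\rangle$ with $\theta(\tau)=\tau$ and
$\theta(\beta_j)=\bs_j$. The composite $\widehat\psi\,\theta$ fixes the
generators of $\wB$, so $\theta$ is also injective, and $\widehat\psi$ is its
inverse. Since $\widehat\psi$ maps $\mathbf{G}$ into $B$ and is the identity on
$\langle\tau\rangle$, the morphism $\psi$ is an isomorphism.
\end{proof}

\end{document}
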